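# A short proof of the optimality of Bass–Root measure-valued martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Cox, Huesmann and Källblad proved that the Bass–Root measure-valued martingale minimises the expectation of every increasing convex function of its total speed. We give a short proof that assumes only first moments. The speed is computed from the fact that a 1-Lipschitz map cannot increase variance, which replaces all the time-regularity estimates of the original proof. Rost's optimality theorem, which the original proof quotes, is proved here by an elementary recursion.

## 1. The theorem and previous work

### Definitions

We follow [3]. Filtrations satisfy the usual conditions. Let $\mathcal P_p$ be the set of probability measures on $\mathbb R$ with finite $p$-th moment, with Wasserstein distance $\mathcal W_p$. Write $\nu(g)=\int g\,d\nu$.

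A *measure-valued martingale* (MVM) is an adapted càdlàg $\mathcal P_1$-valued process $\xi$ such that $\xi_t(g)$ is a martingale for every $g\in C_b(\mathbb R)$. It is *continuous* if its paths are $\mathcal W_1$-continuous. It is *terminating* if it a.s. converges weakly to a random Dirac mass.

A *simple test process* $f$ consists of stopping times $S_0\le S_1\le\cdots\uparrow\infty$ and $\mathcal F_{S_i}$-measurable random 1-Lipschitz functions $f_i$. Given an increasing function $\rho$, put
$$
I^f_t=\sum_i\big(\xi_{S_{i+1}\wedge t}-\xi_{S_i\wedge t}\big)(f_i\circ\rho).
$$
The *$\rho$-speed* $[\xi]^\rho$ is the smallest increasing càdlàg adapted process, possibly infinite, that dominates the compensator $\langle I^f\rangle$ of $(I^f)^2$ for every $f$. The *speed* is $[\xi]=[\xi]^{\mathrm{id}}$. Thus $[\xi]^\rho=[\rho_\#\xi]$.

Let $\lambda\in\mathcal P_1$, and let $B$ be a Brownian motion started at the mean of $\lambda$. By translation we take this mean to be $0$. A *Root barrier* for $\lambda$ is a closed set $R\subset[0,\infty)\times\mathbb R$ with the following properties:

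- the sections $R_t=\{x:(t,x)\in R\}$ increase with $t$;
- the time $\tau=\inf\{t\ge0:B_t\in R_t\}$ is a.s. finite, and $B_\tau\sim\lambda$;
- the martingale $M_t=B_{t\wedge\tau}$ is uniformly integrable.

Such a barrier exists ([8]; see [6] for the case of first moments). Its existence is presupposed by the statement below. The *Root MVM* is $\zeta_t=\operatorname{Law}(B_\tau\mid\mathcal F_t)$.

**Theorem** ([3, Theorem 6.10]). *Let $\mu,\lambda\in\mathcal P_1$ be atomless, with distribution functions $F_\mu,F_\lambda$. Let $\kappa=F_\mu^{-1}\circ F_\lambda$, and let $\rho$ be its right-continuous inverse. Then the Bass–Root MVM $\xi^*=\kappa_\#\zeta$ is a continuous terminating MVM with $\xi^*_0=\mu$. For every continuous terminating MVM $\xi$ with $\xi_0=\mu$ and every increasing convex $F$,*
$$
\mathbb E\,F\big([\xi^*]^\rho_\infty\big)\le \mathbb E\,F\big([\xi]^\rho_\infty\big).
$$

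The expectations may be infinite. The choice $\lambda=\mathcal N(0,1)$ gives the Bass MVM, and $\lambda=\mu$ gives the Root MVM.

### Previous proofs

The only proof I know is the one in [3]. It has two parts.

The first is the identity $[\zeta]_t=t\wedge\tau$. It uses the spatial Lipschitz property of Root's kernel, due to Beiglböck, Huesmann and Stebegg [4, Lemma 3.3], together with a time-regularity condition called consistency. Consistency is verified away from the barrier by a coupling in a space-time box, a Gaussian total-variation bound and estimates on exit-time densities. A localisation and a separate argument at time $\tau$ complete this part [3, §6.2 and Appendix A].

The second part is Rost's theorem [9] that $\tau$ minimises $\mathbb EF(\sigma)$ among embeddings $\sigma$ of $\lambda$. This is quoted in [3]. Known proofs use potential theory [9], a dual construction [5], a monotonicity principle from optimal transport [2], or the comparison theorem for viscosity solutions of an obstacle problem [6].

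### What is new

1. **No consistency estimate is needed.** The spatial Lipschitz property alone gives $[\zeta]_t=t\wedge\tau$, by a comparison of conditional variances (§2). This is the main simplification.
2. **Rost's theorem follows from a one-step recursion** (§3). We compare potential functions, as in [6], but a Gaussian fourth moment replaces the PDE theory.
3. **Discontinuous $\kappa$ and $\rho$ are covered** (§4). In [3], continuity of $\xi^*$ is drawn from a proposition that assumes $\kappa$ Lipschitz, and continuity of $\xi_t(\rho)$ is asserted without proof.

No result of [3] is used. Besides basic measure theory, we use the strong Markov property and textbook martingale theory, including the Doob–Meyer and Dambis–Dubins–Schwarz theorems.

## 2. The speed of the Root MVM

**Proposition 1.** *The Root MVM is continuous, and $[\zeta]_t=t\wedge\tau$.*

*Proof.* **Step 1: the barrier preserves order.** This step is the argument of [4]. Let $W$ be a Brownian motion from $0$. Let $\Phi(t,x)$ be the spatial position at which $r\mapsto(t+r,x+W_r)$ first hits $R$, and let $m(t,x)$ be its law. The hitting time is finite because $R$ contains a horizontal half-line.

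The map $x\mapsto\Phi(t,x)$ is nondecreasing. Indeed, two such paths are parallel until one of them stops, say at $(r,y)$. The other cannot then cross the half-line $[r,\infty)\times\{y\}\subset R$.

Let $G_t$ be the set of $x$ for which $m(t,x)$ lies in $\mathcal P_1$ and has mean $x$. For $x\ge x'$ in $G_t$ and 1-Lipschitz $f$,
$$
|m(t,x)(f)-m(t,x')(f)|\le \mathbb E\big[\Phi(t,x)-\Phi(t,x')\big]=x-x'. \tag{1}
$$
For every bounded stopping time $T$, almost surely
$$
\operatorname{Law}(B_\tau\mid\mathcal F_T)=m(T,M_T)\qquad\text{and}\qquad M_T\in G_T. \tag{2}
$$
On $\{T<\tau\}$ the first assertion is the strong Markov property. On $\{T\ge\tau\}$ we have $M_T\in R_T$, so both measures equal $\delta_{M_T}$. The second assertion follows from $\mathbb E[B_\tau\mid\mathcal F_T]=M_T$.

**Step 2: continuity.** Fix $s<t$ and a 1-Lipschitz $f$. By (1), the function $m(t,\cdot)(f)$ on $G_t$ extends to a 1-Lipschitz function $g$ on $\mathbb R$. By (2), $\zeta_t(f)=g(M_t)$, and hence $\zeta_s(f)=\mathbb E[g(M_t)\mid\mathcal F_s]$. Comparing both with $g(M_s)$ gives
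$$
|\zeta_t(f)-\zeta_s(f)|\le |M_t-M_s|+\sqrt{t-s}\quad\text{a.s.}
$$
Countably many $f$ suffice in the dual formula for $\mathcal W_1$. So a.s. the same bound holds for $\mathcal W_1(\zeta_s,\zeta_t)$ at all rational times, and by right-continuity at all times. Thus $\zeta$ is continuous. By optional sampling, the conditional law in (2) is $\zeta_T$.

**Step 3: comparison of variances.** Let $S$ be a bounded stopping time, and let $f$ be an $\mathcal F_S$-measurable 1-Lipschitz function. Additive constants do not affect increments, so assume $f(0)=0$. In the filtration $\mathcal H_t=\mathcal F_{S+t}$, consider the continuous martingales
$$
X_t=M_{S+t},\qquad N_t=\zeta_{S+t}(f)=\mathbb E[f(B_\tau)\mid\mathcal H_t].
$$
Fix $s<t$ and condition on $\mathcal H_s$. Then $S+t$ and $f$ are constants. By (1) and (2), $N_t=m(S+t,X_t)(f)$ is a 1-Lipschitz function of $X_t$.

A 1-Lipschitz map cannot increase variance, because $\operatorname{Var}Z=\frac12\mathbb E(Z-Z')^2$ for an independent copy $Z'$ of $Z$. Therefore
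$$
\mathbb E\big[(N_t-N_s)^2\mid\mathcal H_s\big]\le \mathbb E\big[(X_t-X_s)^2\mid\mathcal H_s\big]\le t-s .
$$
This says that the continuous finite-variation process $\langle X\rangle-\langle N\rangle$ is a submartingale. The martingale part of its Doob–Meyer decomposition is continuous and of finite variation, so it vanishes. Hence $d\langle N\rangle\le d\langle X\rangle$.

Given a simple test process, apply this to the time $S_i\wedge n$ and the function $f_i\mathbf 1_{\{S_i\le n\}}$, for all $i$ and $n$. We obtain $d\langle I^f\rangle\le d\langle M\rangle$ on every interval $(S_i,S_{i+1}]$. Consequently
$$
\langle I^f\rangle_t\le\langle M\rangle_t=t\wedge\tau .
$$
Equality holds for $S_i=i$ and $f_i=\mathrm{id}$, since then $I^f=M$. ∎

## 3. Rost's inequality

**Proposition 2** (Rost [9]). *Let $\beta$ be a Brownian motion from $0$ in any filtration. Let $\sigma$ be a finite stopping time such that $\beta_\sigma\sim\lambda$ and $(\beta_{\sigma\wedge t})_{t\ge0}$ is uniformly integrable. Then $\mathbb EF(\tau)\le\mathbb EF(\sigma)$ for every increasing convex $F$.*

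*Proof.* Put
$$
u_t(x)=\mathbb E|M_t-x|,\qquad v_t(x)=\mathbb E|\beta_{\sigma\wedge t}-x|,\qquad U(x)=\int|y-x|\,\lambda(dy).
$$
Both $u_t$ and $v_t$ are 1-Lipschitz. As $t$ runs from $0$ to $\infty$, both increase from $|x|$ to $U(x)$. We first show that $v_t\le u_t$. Random-walk counterparts of Steps 1 and 2 appear in [1].

**Step 1: near the barrier.** If $y\in R_t$, then after time $t$ the process $M$ is absorbed on reaching $y$. So
$$
|M_\infty-y|=\operatorname{sgn}(M_t-y)\,(M_\infty-y).
$$
Taking expectations gives $u_t(y)=U(y)\ge v_t(y)$. Hence, for any $\delta>0$,
$$
v_t(x)-u_t(x)\le2\delta\qquad\text{if }\operatorname{dist}(x,R_t)<\delta. \tag{3}
$$

**Step 2: away from the barrier.** Let $0\le s<t$ and $h=t-s$, and let $P_h$ denote convolution with $\mathcal N(0,h)$. Set
$$
\sigma'=(\sigma\vee s)\wedge t,\qquad A=\beta_{\sigma\wedge t}-x,\qquad \Delta=\beta_t-\beta_{\sigma'} .
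$$
Then $A+\Delta=\beta_{\sigma\wedge s}-x+(\beta_t-\beta_s)$, so $\mathbb E|A+\Delta|=P_hv_s(x)$. Given the past at time $\sigma'$, the variable $A$ is known and $\Delta$ is a centred Gaussian of variance at most $h$. Take expectations in the elementary inequality
$$
0\le|A+\Delta|-|A|-\operatorname{sgn}(A)\Delta\le2|\Delta|\mathbf 1_{\{|\Delta|>|A|\}}
$$
to obtain
$$
0\le P_hv_s(x)-v_t(x)\le2\,\mathbb E\big[|\Delta|;\,|\Delta|>|A|\big]. \tag{4}
$$

The same holds with $(B,\tau,u)$ in place of $(\beta,\sigma,v)$. In that case $\Delta\ne0$ forces $\tau<t$, hence $M_t\in R_t$ and $|A|\ge\operatorname{dist}(x,R_t)$. If this distance is at least $\delta$, then
$$
P_hu_s(x)-u_t(x)\le 2\,\mathbb E\Delta^4/\delta^3\le 6h^2/\delta^3 .
$$
Together with the left inequality in (4), this gives
$$
v_t(x)-u_t(x)\le P_h(v_s-u_s)(x)+6h^2/\delta^3\qquad\text{if }\operatorname{dist}(x,R_t)\ge\delta. \tag{5}
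$$

**Step 3: iteration.** Let $D(t)=\sup_x(v_t-u_t)(x)$. Then $D(0)=0$, and (3) and (5) give
$$
D(t)\le\max\big\{2\delta,\ D(t-h)+6h^2/\delta^3\big\}.
$$
After $n$ steps of length $t/n$ we get $D(t)\le2\delta+6t^2/(n\delta^3)$. Letting $n\to\infty$ and then $\delta\to0$ proves $v_t\le u_t$.

**Step 4: integration.** We have $y^2=\int(|y-x|-|x|+y\operatorname{sgn}x)\,dx$, with a nonnegative integrand. Hence
$$
\mathbb E(\sigma\wedge t)=\mathbb E\beta_{\sigma\wedge t}^2=\int\big(v_t(x)-|x|\big)\,dx .
$$
Subtract this finite quantity from the same identity at a time $T>t$, and let $T\uparrow\infty$. Do the same for $\tau$. By monotone convergence,
$$
\mathbb E(\sigma-t)^+=\int(U-v_t)\,dx\ \ge\ \int(U-u_t)\,dx=\mathbb E(\tau-t)^+ .
$$
Every increasing convex $F$ on $[0,\infty)$ has the form $F(r)=F(0)+\int_{[0,\infty)}(r-t)^+\,\alpha(dt)$ for a positive measure $\alpha$. Tonelli's theorem completes the proof. ∎

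## 4. Proof of the theorem

Since $\kappa$ and $\rho$ may jump, we need a routine fact about measurable test functions.

**Lemma 3.** *Let $\xi$ be a continuous terminating MVM with $\xi_0=\nu$ and limit $\delta_Y$. Then $Y\sim\nu$. For every $\nu$-integrable Borel function $g$, the process $\xi_t(g)$ is a continuous version of $\mathbb E[g(Y)\mid\mathcal F_t]$. In particular, a given $\nu$-null set is a.s. $\xi_t$-null for all $t$ simultaneously.*

*Proof.* For $g\in C_b$, bounded martingale convergence gives $\xi_t(g)=\mathbb E[g(Y)\mid\mathcal F_t]$. So $\xi_t=\operatorname{Law}(Y\mid\mathcal F_t)$ and $Y\sim\nu$. It remains to prove continuity.

For nonnegative $g\in C_b$ and $a>0$, Doob's inequality gives
$$
\mathbb P\Big(\sup_t\xi_t(g)>a\Big)\le\nu(g)/a. \tag{6}
$$
This extends to lower semicontinuous $g\ge0$ by monotone convergence. It then extends, with outer probability, to all Borel $g\ge0$, because these have lower semicontinuous majorants with arbitrarily close $\nu$-integral.

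For integrable $g$, choose $g_n\in C_b$ with $\nu(|g-g_n|)\le4^{-n}$. By (6) with $a=2^{-n}$ and Borel–Cantelli, $\sup_t\xi_t(|g-g_n|)\to0$ a.s. So $\xi_t(g)$ is well defined for all $t$ and is a uniform limit of continuous processes. ∎

*Proof of the Theorem.* Since $\lambda$ is atomless, $\kappa_\#\lambda=\mu$. We have $\rho(\kappa(x))=x$ unless $x$ lies in a nondegenerate interval on which $\kappa$ is constant. There are countably many maximal such intervals, and each is $\lambda$-null because $\mu$ is atomless. Thus
$$
\rho\circ\kappa=\mathrm{id}\quad\lambda\text{-a.e.},\qquad \rho_\#\mu=\lambda. \tag{7}
$$

*The candidate.* The Root MVM is continuous by Proposition 1 and equals $\delta_{B_\tau}$ from time $\tau$ on, so Lemma 3 applies to it. Hence $\xi_t^*(g)=\zeta_t(g\circ\kappa)$ is a continuous martingale for every continuous $g$ of at most linear growth. Countably many such $g$ determine $\mathcal W_1$-convergence, so $\xi^*$ is a continuous MVM. It starts at $\mu$ and terminates at $\delta_{\kappa(B_\tau)}$.

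By (7) and Lemma 3, a.s. $\rho_\#\xi^*_t=\zeta_t$ for all $t$. Proposition 1 now gives
$$
[\xi^*]^\rho_\infty=[\zeta]_\infty=\tau .
$$

*A competitor.* Let $\xi$ be a continuous terminating MVM with $\xi_0=\mu$. By (7) and Lemma 3, $N_t=\xi_t(\rho)$ is a continuous uniformly integrable martingale with $N_0=0$ and $N_\infty\sim\lambda$. The test process $S_i=i$, $f_i=\mathrm{id}$ shows that
$$
[\xi]^\rho_\infty\ge\sigma:=\langle N\rangle_\infty ,
$$
and $\sigma$ is finite because $N$ converges.

By the Dambis–Dubins–Schwarz theorem [7, Chapter V, §1], on an enlarged space $N_t=\beta_{\langle N\rangle_t}$, where $\beta$ is a Brownian motion in a filtration for which $\sigma$ is a stopping time. Then $\beta_\sigma=N_\infty\sim\lambda$. The variables $\beta_{\sigma\wedge t}$ are values of $N$ at stopping times, so they are uniformly integrable. By Proposition 2,
$$
\mathbb EF\big([\xi]^\rho_\infty\big)\ge\mathbb EF(\sigma)\ge\mathbb EF(\tau)=\mathbb EF\big([\xi^*]^\rho_\infty\big).\qquad∎
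$$

**Remark.** As in [3], we used the identity as a test function. Nothing changes if only bounded $f_i$ are admitted. Let $f_K$ be the identity truncated at $\pm K$. By (6), $\xi_t(f_K\circ\rho)\to N_t$ uniformly in probability. The quadratic variations of these continuous martingales therefore converge in probability, and $[\xi]^\rho\ge\langle N\rangle$ still holds.

## 5. The other optimality statement of [3]

For completeness we also prove [3, Theorem 4.2]. The argument is a condensed form of the one given there, and no novelty is claimed.

Let $p\ge1$, $\mu\in\mathcal P_p$ and $\gamma=\mathcal N(0,1)$. Put $\eta_t=\operatorname{Law}(B_1\mid\mathcal F_t)$ and $\kappa=F_\mu^{-1}\circ F_\gamma$. The claim is that, for every weight $w\ge0$, the Bass MVM $\kappa_\#\eta$ minimises
$$
\mathbb E\int_0^1w(t)\,\mathcal W_p^p(\eta_t,\xi_t)\,dt
$$
among MVMs with $\xi_0=\mu$. (The sign condition on $w$ is implicit in [3].)

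On the line the quantile coupling is optimal. So for each $t$,
$$
\mathbb E\,\mathcal W_p^p(\eta_t,\kappa_\#\eta_t)\le\mathbb E|B_1-\kappa(B_1)|^p=\mathcal W_p^p(\gamma,\mu)\le\mathbb E\,\mathcal W_p^p(\eta_t,\xi_t).
$$
The first inequality uses the coupling $(\mathrm{id},\kappa)_\#\eta_t$. The last holds because the expectation of the quantile coupling of $\eta_t$ and $\xi_t$ is a coupling of $\gamma$ and $\mu$. Multiply by $w(t)$ and integrate. ∎
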